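\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\begin{document}
\title{\bf Exact Instability Range of a Dissipative Charged Anisotropic Cylinder in $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a static cylinder of charged, anisotropic, viscous and heat conducting matter is linearly unstable to cylindrical collapse in $f(R)$ gravity. The perturbed field equations, including the gravitational wave and the scalar mode, reduce to one symmetric damped system whose potential energy is found in closed form. Exponential growth occurs if and only if this energy can be negative. This fixes the critical adiabatic index and the largest growth rate at any field strength. For a cylinder that is confined or has an exterior with $R=0$, we obtain a pointwise stability condition. For a perfect fluid in general relativity it reads $\Gamma\geq1+p/\rho$, and the coefficient of $p/\rho$ is optimal. In weak fields an $R^2$ term raises the critical index above $1$. In general relativity its post Newtonian value is $1+GM/2c^2$ for any density profile, where $M$ is the mass per unit length.
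\end{abstract}

\section{Introduction}

Anisotropy, charge and dissipation all affect whether a self gravitating body stays in equilibrium or collapses \cite{HS,CHS}. Their effect is usually expressed through a critical value of the adiabatic index $\Gamma$. For a perfect fluid sphere in general relativity (GR), this value follows from Chandrasekhar's variational principle \cite{Ch}. Seifert and Wald \cite{SW} gave a general method of deriving such principles in spherical symmetry by solving the linearized constraints, and Seifert \cite{Se} applied it to $f(R)$ gravity. Recent work on spheres indicates that Eckart viscosity slows the instability without removing it \cite{KR}.

Cylinders are harder to treat, since their radial motion emits gravitational waves. The Newtonian critical index is $1$ \cite{CSS}. Thorne \cite{Th} introduced the C-energy and showed that static fields minimize it in vacuum and electrovacuum. Bi\v{c}\'ak et al.\ \cite{BLSZ} proved the existence of static perfect fluid cylinders in GR. The closest stability result known to us is that of Scheel, Shapiro and Teukolsky \cite{SST}, who found that all cylindrical polytropes in GR are radially stable.

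In modified gravity, Shamir and Fayyaz \cite{SF} considered a charged anisotropic dissipative fluid with $f(R)=R+\alpha R^n$ and gave Newtonian and post Newtonian instability ranges. Their inequalities contain undetermined perturbation amplitudes, so they do not decide whether a given cylinder is stable. Their metric also has $g_{\theta\theta}=g_{zz}$, which excludes a regular axis. Related studies, including recent ones, use similar weak field expansions \cite{Y26,SNF} or fix $g_{zz}=1$, which suppresses the gravitational wave \cite{SNF,SM}.

Here we obtain a necessary and sufficient condition for instability with a regular axis and no weak field approximation. The main step is to write the radial constraint as a first order equation whose right side is convex for a large class of matter. Section 2 sets up the field equations in this form. Section 3 derives the exact instability range, an explicit stability condition that contains the result of \cite{SST} as a special case, and the weak field limits. Section 4 summarizes the results, and two estimates are proved in the appendix.

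\section{Modified Field Equations}

Inside and outside the fluid we use the line element
\begin{equation}\label{metric}
ds^2=-A^2dt^2+B^2dr^2+C^2d\theta^2+D^2dz^2,
\end{equation}
with coefficients depending on $t$ and $r$. The coordinate $r$ is comoving in the fluid, which fills $0\le r\le r_s$. Dots and primes denote $t$ and $r$ derivatives. The speed of light is $1$, $\kappa=8\pi G$, $F=f_R$, and $f(0)=0$. The field equations are
\begin{equation}\label{fe}
FG_{uv}-\nabla_u\nabla_vF+g_{uv}\Box F=\kappa(T_{uv}+E_{uv}-Vg_{uv}),\qquad V=\frac{RF-f}{2\kappa}.
\end{equation}
We regard $V$ as a function of $\sigma=\ln F$, so that
\[
V_\sigma=\frac{RF}{2\kappa},\qquad V_{\sigma\sigma}=\frac{F}{2\kappa}\Big(R+\frac{F}{f_{RR}}\Big).
\]
The charge moves with the fluid. Maxwell's equations then give a radial field $Q(r)/(CD)$, with stress tensor $E_{uv}$ and energy density $\rho_e=Q^2/(8\pi C^2D^2)$.

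The matter has density $\rho$, pressures $p_1,p_2,p_3$ along $r,\theta,z$, radial heat flux $q$, and shear and bulk viscosities $\eta,\eta_b\ge0$. As in relativistic elasticity \cite{CQ}, the energy $U=BCD\rho$ of each shell is a given function of its dimensions and its entropy $S$:
\begin{equation}\label{first}
dU=-BCD\,(p_1\,d\ln B+p_2\,d\ln C+p_3\,d\ln D)+T\,dS .
\end{equation}
The adiabatic index is defined by $\Gamma p_1=-\partial p_1/\partial\ln B$. Thus $\delta p_1=\Gamma p_1\delta\rho/(\rho+p_1)$ in an adiabatic radial compression. To first order about equilibrium, the heat balance and the causal conduction law are
\begin{equation}\label{heat}
AT\dot S=-(A^2CDq)',\qquad \frac{\tau}{A}\dot q+q=-\frac{K}{AB}(AT)',
\end{equation}
with conductivity $K$ and relaxation time $\tau$.

Introduce
\begin{gather*}
a=\ln A,\qquad b=\ln B,\qquad \psi=(\ln C,\ln D,\sigma),\qquad u=\psi_1+\psi_2+\psi_3,\\
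\cE(r;b,\psi,S)=\kappa BCD(\rho+\rho_e+V).
\end{gather*}
In GR the third component of $\psi$ is omitted. The left side of (\ref{fe}) is $F$ times the Einstein tensor of the five dimensional metric $ds^2+F^2dx_5^2$. The diagonal components of (\ref{fe}), together with the relation between $F$ and $R$, are therefore the Euler--Lagrange equations for $a,b,\psi$ of
\begin{equation}\label{L}
L=\frac{Ae^u}{B}\Big[a'u'+\frac{u'^2-|\psi'|^2}{2}\Big]-\frac{Be^u}{A}\Big[\dot b\dot u+\frac{\dot u^2-|\dot\psi|^2}{2}\Big]-A\cE .
\end{equation}
The viscous stresses are added to the $p_i$ after the variation. The remaining component of (\ref{fe}) is
\begin{equation}\label{mixed}
\dot u'+\dot\psi\cdot\psi'-a'\dot u-u'\dot b=\kappa ABq/F .
\end{equation}

Where $u'>0$, we replace $a,b$ by $\Xi=b-u-\ln u'$ and $\mu=Ae^{-\Xi}$. The terms of $L$ without time derivatives become $\mu'-\mu(\cF-\Xi')$, where
\begin{equation}\label{calF}
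\cF=\frac{|\psi'|^2-u'^2}{2u'}+e^{\Xi}\,\cE(r;\,\Xi+u+\ln u',\,\psi,\,S).
\end{equation}
In particular, a momentarily static configuration obeys the constraint $\Xi'=\cF$.

\section{Perturbation Analysis for Viable $f(R)$ Models}

In the static background we choose $B=1$ and put
\[
w=AFCD,\qquad P=\frac{\kappa}{F}(p_1-\rho_e-V),\qquad h=\frac{\kappa}{F}(\rho+p_1).
\]
Then $\mu=wu'$, and the static equations are
\begin{equation}\label{static}
\begin{gathered}
a'u'+\tfrac12(u'^2-|\psi'|^2)=P,\qquad u''+|\psi'|^2-a'u'=-h,\\
(wu')'=wP-A\cE,\qquad [w(\psi_i'-a')]'=A(\partial\cE/\partial\psi_i-\cE).
\end{gathered}
\end{equation}
We denote the perturbations by
\[
y=\delta\psi,\quad \zeta=\delta u,\quad \nu=\zeta'/u',\quad X=\delta\Xi,\quad \beta=\delta b=X+\zeta+\nu,\quad s=\frac{\delta S}{CD}.
\]
The strains are $e=(\beta,y_1,y_2)$, and $j=e_1+e_2+e_3$ is the relative change of volume. The Hessian of $U$ in the variables of (\ref{first}), divided by $CD$, is a quadratic form
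\begin{equation}\label{C}
\cC(e,s)=(\Gamma-1)p_1j^2+\mathcal A(e,s).
\end{equation}
The form $\mathcal A$ has no $e_1^2$ term, and it vanishes for an isotropic fluid when $s=0$.

We take the background as given and make the following assumptions.
\begin{itemize}
\item[(i)] $F>0$ and $u'>0$. In the fluid, $p_1$, $\rho+p_1$ and $\Gamma$ are positive, while $\rho,p_i,Q',\eta,\eta_b$ and $\cC$ are continuous and bounded. The functions $A,C,D,F$ have locally bounded second derivatives, and $R$ is locally absolutely continuous. The solution is smooth at the axis, where $\cC$ is symmetric in $e_1,e_2$.
\item[(ii)] Heat is conducted in an insulated region $r\le r_T$, with $0\le r_T\le r_s$. Throughout this closed region $AT$ is constant, $K$ and $\tau$ are continuous, $\tau(\rho+p_1)>KT>0$, and $p_1\beta^2+\cC(\beta,0,0,s)$ is positive definite. These are the usual local stability conditions \cite{HL}.
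\item[(iii)] Near $r_s$, the quantities $\rho,p_i,Q',\cC$ are $O(\rho+p_1)$. Also $p_1$ and the coefficients of $e_1e_2$ and $e_1e_3$ in $\cC$ are $O(\Gamma p_1)$. This covers liquid and polytropic surfaces.
\item[(iv)] Space either ends at a wall $r\ge r_s$, where $y=0$, or is unbounded. In the second case, for large $r$, both $\psi'/u'$ and $A^2(|V|+|V_\sigma|)/F$ are bounded and $V_{\sigma\sigma}\ge0$.
\end{itemize}
We assume $f_{RR}>0$, but also allow GR and the case $f_{RR}(0)=0$, which occurs for $R+\alpha R^n$ with $n>2$. Where $f_{RR}$ vanishes, so does $\delta F=f_{RR}\,\delta R$. Trial functions are then required to have $y_3=0$ near such points.

The perturbations keep the form (\ref{metric}) and preserve the particle number and charge of each shell. Entropy changes only through conduction. By (\ref{heat}) we may write
\[
q=\frac{F\dot\omega}{\kappa A},\qquad \kappa AT\,\delta S=-(w\omega)',
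\]
where $\omega$ vanishes at $r=0$ and for $r\ge r_T$.

Varying (\ref{calF}) and using (\ref{static}) gives the identity
\begin{equation}\label{N}
\mu(\delta\cF-X')=(w\cN)',\qquad \cN=\psi'\cdot y-a'\zeta-u'(X+\zeta)-\omega .
\end{equation}
Up to a total derivative, the quadratic part of $L$ is
\begin{equation}\label{L2}
L_2=\frac{w}{2A^2}\big(|\dot y|^2-\dot\zeta^2-2\dot\beta\dot\zeta\big)-\delta\mu\,(\delta\cF-X')-\frac{\mu}{2}\,\delta^2\cF .
\end{equation}
Thus $\delta\mu$ is a multiplier that imposes $(w\cN)'=0$. On a regular axis $\beta=y_1$ and $\nu=0$, so $w\cN$ vanishes there. Hence $\cN=0$, that is,
\begin{equation}\label{X}
X=\frac{\psi'\cdot y-a'\zeta-\omega}{u'}-\zeta .
\end{equation}
This also solves (\ref{mixed}), whose linearization is $\dot\cN=0$. The equation obtained by varying $X$ is a first order radial equation that determines $\delta\mu$. All remaining equations come from variations that respect (\ref{X}), and these do not involve $\delta\mu$.

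The conduction law fits into the same scheme. At fixed $X$ and $y$, the variational derivative of $-L_2$ with respect to $\omega$ is $w(\delta\ln AT)'$, and (\ref{heat}) reads
\begin{equation}\label{heat2}
\frac{wF}{\kappa KT}\Big(\frac{\tau\ddot\omega}{A^2}+\frac{\dot\omega}{A}\Big)+w(\delta\ln AT)'=0 .
\end{equation}

Now split $y=\chi+\xi\psi'$ with $\xi=\zeta/u'$. Here $\xi$ is the displacement of the fluid. The vector $\chi$ has zero sum, and its two free components describe the gravitational wave and the scalar mode. Equations (\ref{static}) and (\ref{X}) give
\begin{equation}\label{beta}
\beta=\xi'+\frac{\psi'\cdot\chi-h\xi-\omega}{u'},\qquad X=\frac{\psi'\cdot\chi-\omega}{u'}+\Big(a'-\frac{2P}{u'}\Big)\xi .
\end{equation}
We insert $\beta$ in the kinetic term of (\ref{L2}) and integrate the product $\dot\xi\dot\xi'$ by parts. After including the viscous stresses and (\ref{heat2}), the full linearized system for $Y=(\xi,\chi,\omega)$ becomes
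\begin{equation}\label{eom}
\cI(\ddot Y,\tilde Y)+\cD(\dot Y,\tilde Y)+\cW(Y,\tilde Y)=0\quad\text{for all admissible }\tilde Y .
\end{equation}
Admissible fields are Lipschitz, have bounded support and $\xi(0)=0$, and obey the conditions on $y$ and $\omega$ stated above. They need not vanish at a free surface, so (\ref{eom}) contains the junction conditions. The three forms are symmetric, and the first two are
\begin{align*}
\cI(Y)&=\int\frac{w}{A^2}\Big[|\chi|^2+h\xi^2+2\xi\omega+\frac{F\tau}{\kappa KT}\,\omega^2\Big]dr,\\
\cD(Y)&=\int CD\Big[2\kappa\eta\sum_i\big(e_i-\tfrac13j\big)^2+\kappa\eta_bj^2+\frac{F^2\omega^2}{\kappa KT}\Big]dr .
\end{align*}
By (i) and (ii), $\cI$ is positive definite and $\cD\ge0$.

The third form is $\cW=\int\mu\,\delta^2\cF\,dr$. The first term of (\ref{calF}) has second variation $|y'-\nu\psi'|^2/u'$. In the second term we use $\delta b=\beta$, $\delta^2b=-\nu^2$ and $A\,\partial\cE/\partial b=-wP$. The result is
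\begin{equation}\label{W}
\cW(Y)=\int ACD\,\big[F\,|y'-\nu\psi'|^2+\kappa H\big]\,dr,
\end{equation}
where
\begin{align}\nonumber
H={}&(p_1-\rho_e-V)\nu^2+\rho X^2+2X\Big(Ts-\sum_ip_ie_i\Big)+\cC(e,s)\\
&+\rho_e(X+e_1-e_2-e_3)^2+V(X+j)^2+2V_\sigma y_3(X+j)+V_{\sigma\sigma}y_3^2 .\label{H}
\end{align}
Part A of the appendix shows that $\cW$ does not depend on how $\xi$ is continued outside the fluid, and that $\cW\ge-c_0\cI$ for some $c_0>0$. It also shows that (\ref{eom}) has a unique solution for all data of finite energy.

\subsection{Exact Instability Range}

We use the energy argument of Laval, Mercier and Pellat \cite{LMP} in the dissipative form due to Barston \cite{Ba}. Define
\begin{equation}\label{Lambda}
\cW_\lambda=\cW+\lambda\cD+\lambda^2\cI,\qquad \Lambda=\min\{\lambda\ge0:\ \cW_\lambda\ge0\}.
\end{equation}
If $Y$ solves (\ref{eom}), then $Y_\lambda=e^{-\lambda t}Y$ solves the same equation with $\cD+2\lambda\cI$ and $\cW_\lambda$ in place of $\cD$ and $\cW$. For every $\lambda\ge0$ it follows that
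\begin{equation}\label{energy}
\cI(\dot Y_\lambda)+\cW_\lambda(Y_\lambda)\quad\text{is nonincreasing in }t .
\end{equation}
For $\lambda=\Lambda$ both terms are nonnegative, so $\cI(\dot Y_\Lambda)$ is bounded and $\cI(Y_\Lambda)^{1/2}$ grows at most linearly. For $0<\lambda<\Lambda$, choose $Y_0$ with $\cW_\lambda(Y_0)<0$ and take the data $Y=Y_0$, $\dot Y=\lambda Y_0$. Then (\ref{energy}) gives
\[
-c_0\,\cI(Y_\lambda)\le\cW_\lambda(Y_\lambda)\le\cW_\lambda(Y_0)<0,
\]
so $\cI(Y_\lambda)$ stays bounded away from zero. Finally, by (\ref{C}), $\Gamma$ enters $\cW$ only through the term $\kappa\int ACD(\Gamma-1)p_1j^2dr$. We call the cylinder unstable if some solution grows exponentially, and stable otherwise. We have proved the following.

\begin{theorem}
Under (i)--(iv), every finite energy perturbation satisfies $\cI(Y)^{1/2}=O\big((1+t)e^{\Lambda t}\big)$. For each $0<\lambda<\Lambda$ there is one that grows at least as fast as $e^{\lambda t}$. The cylinder is unstable if and only if (\ref{W}) takes a negative value. For constant $\Gamma$, with the background and $\mathcal A$ fixed, this happens exactly when
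\begin{equation}\label{Gc}
\Gamma<\Gamma_c=1+\sup_Y\frac{-\cW(Y)|_{\Gamma=1}}{\kappa\int ACD\,p_1j^2\,dr}.
\end{equation}
A quotient with zero denominator counts as $+\infty$ if its numerator is positive, and is omitted otherwise.
\end{theorem}

The coefficients $\eta,\eta_b,K,\tau$ affect $\Lambda$, but their values do not affect $\Gamma_c$. The presence of conduction does enter (\ref{Gc}), because it allows $\omega\neq0$ in the supremum. It can therefore only enlarge the instability range. The enlargement is strict whenever there is a marginal adiabatic mode with $\delta\ln AT$ nonconstant in the conducting region. Indeed, the cross term $\int w\tilde\omega(\delta\ln AT)'dr$ in $\cW$ can then be made negative.

\subsection{Stability at Arbitrary Compactness}

Suppose $F+Rf_{RR}>0$, and define
\[
\Delta=\frac{V_\sigma^2}{V_{\sigma\sigma}}-V=\frac1{2\kappa}\Big(f-\frac{RF^2}{F+Rf_{RR}}\Big),\qquad \Theta=\sum_i(p_i+\Delta)e_i-Ts .
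\]
In GR, $\Delta=0$. For $f=R+\alpha R^n$,
\[
\Delta=\frac{(n-1)^2\alpha R^n}{2\kappa\,(1+n^2\alpha R^{n-1})}.
\]
Completing the square in (\ref{H}), first in $y_3$ and then in $X$, gives
\begin{align*}
H={}&(p_1-\rho_e-V)\nu^2+\rho_e(X+e_1-e_2-e_3)^2+V_{\sigma\sigma}\Big[y_3+\frac{V_\sigma}{V_{\sigma\sigma}}(X+j)\Big]^2\\
&+(\rho-\Delta)\Big[X-\frac{\Theta}{\rho-\Delta}\Big]^2+\cC-\Delta j^2-\frac{\Theta^2}{\rho-\Delta}.
\end{align*}
In an uncharged exterior with $R=0$, (\ref{H}) reduces to $V_{\sigma\sigma}y_3^2\ge0$. Theorem 1 now yields a pointwise test.

\begin{theorem}
Assume (i)--(iv). Let the fluid be bounded by a wall, or by an uncharged exterior with $R=0$. Suppose that throughout the fluid $F+Rf_{RR}>0$, $\rho>\Delta$, $p_1\ge\rho_e+V$, and
\[
\cC(e,s)\ge\Delta j^2+\frac{\Theta^2}{\rho-\Delta}
\]
for all $e$ and $s$, with $s=0$ where there is no conduction. Then the cylinder is stable. For an isotropic fluid without conduction the last condition is
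\begin{equation}\label{sound}
\frac{\Gamma p}{\rho+p}\ge\frac{p+\Delta}{\rho-\Delta},
\end{equation}
which in GR is $\Gamma\ge1+p/\rho$.
\end{theorem}

For an uncharged perfect fluid in GR, the condition $u'>0$ holds automatically. By (\ref{static}), $w(\psi_1'-\psi_2')$ is a nonzero constant, so a zero of $u'$ would force $p<0$. The Levi-Civita exterior has constant $\psi'/u'$ and satisfies (iv). A polytrope with rest mass density $\rho_0$ has $\rho=\rho_0+p/(\Gamma-1)$, and hence $\Gamma>1+p/\rho$. Theorem 2 therefore contains the conclusion of \cite{SST}. It needs neither a polytropic law nor uniform entropy.

For such a fluid there is also a nonlinear statement. Suppose $p\ge0$ and $\Gamma\ge1+p/\rho$ at all densities. By (\ref{first}), the first two derivatives of $\ln U$ with respect to $\ln BCD$ are $-p/\rho$ and $(p/\rho)(\Gamma-1-p/\rho)$. So $\ln U$ is a convex nonincreasing function of $\ln BCD=\Xi+2u+\ln u'$, which is itself concave. Since $|\psi'|^2/u'$ is convex, $\cF$ is convex in $(\Xi,\psi,\psi')$. This is analogous to McCann's displacement convexity \cite{Mc}.

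Take any momentarily static configuration of the same shells with a regular axis and $u'>0$. Let $X,y$ now denote its finite differences from the static one. Both configurations obey $\Xi'=\cF$, so convexity gives $X'\ge\delta\cF$. Then (\ref{N}) gives $\cN\le0$, and $X\ge0$ wherever $y=0$. The C-energy is $(\Xi+\ln D)/4G$. Hence the static cylinder is an absolute minimum of the C-energy among these configurations, for given $C$ and $D$ at the outer radius.

\subsection{Newtonian Regime}

Take $f=R+\alpha R^2$ with fixed $\alpha>0$, and put $m^2=1/(6\alpha)$. Let $\mathsf G=(m^2-\nabla^2)^{-1}$ in the transverse plane. Its kernel is $K_0(\ell)/2\pi$, where $\ell=m|\mathbf x-\tilde{\mathbf x}|$ and $K_0,K_1$ denote modified Bessel functions.

Consider a family of cylinders of fixed radius, with no wall and no net charge. Let $\kappa\rho$ be of order $\epsilon$ and $\kappa p_1$ of order $\epsilon^2$, with $\kappa p_i,\kappa\rho_e,\kappa\cC=O(\epsilon^2)$. By the Newtonian regime we mean that $ra'$ and $r\psi'-(1,0,0)$ are $O(\epsilon)$, and that on bounded intervals
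\[
w=r(1+O(\epsilon)),\qquad \sigma=\sigma_1+O(\epsilon^2),\qquad \sigma_1=\tfrac13\kappa\,\mathsf G\rho .
\]
Here $\sigma_1$ is the decaying solution of the linearized trace of (\ref{fe}).

We use the trial function $y=(1,0,0)+v\,(-\frac12,-\frac12,1)$, $\omega=0$, with $v=O(\epsilon)$ decaying exponentially. It has $\nu=0$, $X=O(\epsilon)$ and $e=(1,1,0)+O(\epsilon)$. Cutting it off linearly in $\ln r$ between $r_1$ and $r_1^2$ costs $O(\epsilon^2/\ln r_1)$. Letting $\epsilon\to0$ and then $r_1\to\infty$, we find at order $\epsilon^2$
\[
2\pi\cW=\int\Big[\kappa\,\cC(1,1,0,0)+\tfrac32\big(|\nabla v|^2+m^2(v^2+4\sigma_1v+2\sigma_1^2)\big)\Big]d^2x .
\]
The best choice is $v=-2m^2\mathsf G\sigma_1$. The second part of the integral is then $\frac16\kappa^2\int\rho\,(2m^2\mathsf G^2-4m^4\mathsf G^3)\rho\,d^2x$. The operator in parentheses equals $-\frac12(m\partial_m)^2\mathsf G$, whose kernel is $-\ell^2K_0(\ell)/4\pi$. Write $\langle k\rangle=\iint\rho(\mathbf x)\rho(\tilde{\mathbf x})k(\ell)\,d^2x\,d^2\tilde x$. Theorem 1 gives
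\begin{equation}\label{newt}
\Gamma_c\ge1+\frac{\frac13G\langle\ell^2K_0\rangle-\int\mathcal A(1,1,0,0)\,d^2x}{4\int p_1\,d^2x}-o(1).
\end{equation}
For an isotropic fluid the virial theorem reads $2\int p\,d^2x=G\langle1+\frac13\ell K_1\rangle$ at leading order, so
\begin{equation}\label{newt2}
\Gamma_c\ge1+\frac{\langle\ell^2K_0\rangle}{2\langle3+\ell K_1\rangle}-o(1).
\end{equation}
These bounds contain only equilibrium quantities and material moduli. The correction in (\ref{newt2}) is positive for every $\alpha>0$, and it vanishes as $\alpha\to0$.

\subsection{Post Newtonian Regime}

In GR the correction in (\ref{newt2}) is absent, and the next order decides. Consider an uncharged isotropic fluid without conduction, with $r_s=1$ and a Levi-Civita exterior. Suppose $0<\kappa\rho\le\epsilon$, with $\kappa\rho$ comparable to $\epsilon$ for $r\le\frac12$. Suppose also that $p/\rho$ and $\Gamma-1$ are $O(\epsilon)$. The static equations give
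\[
(wa')'=\tfrac12\kappa w(\rho+3p),\qquad [w(a'+\psi_2')]'=2\kappa wp,\qquad p'=-(\rho+p)a' .
\]
Normalize $A=D=1$ on the axis. In the fluid, $w/r$ and $ru'$ are then $1+O(\epsilon)$, $a'$ is comparable to $\epsilon r$, and $a'+\psi_2'=O(\epsilon^2r)$. Equation (\ref{W}) becomes $\cW=\cG+\cR$, with
\begin{gather*}
\cG=\int w\big[2(y_2'-\nu\psi_2')^2+\kappa p\nu^2\big]dr,\qquad
\cR=\kappa\int w\big[\rho X^2-2pXj+(\Gamma-1)pj^2\big]dr,\\
X=-\frac{(\psi_1'-\psi_2')y_2+(a'+\psi_2')\zeta}{u'},\qquad j=X+2\zeta+\nu .
\end{gather*}

For constant $\zeta$ and $y_2$ we have $\cG=0$. Such a field can be cut off at arbitrarily small cost, because $w$ is linear in the exterior. With $M=\int\rho\,d^2x$, it has
\begin{equation}\label{pn}
2\pi\cR=\kappa\Big[My_2^2+4y_2\zeta\!\int\! p\,d^2x+4\zeta^2\!\int\!(\Gamma-1)p\,d^2x\Big]+O(\epsilon^2y_2^2+\epsilon^4\zeta^2).
\end{equation}
Part B of the appendix shows that allowing nonconstant fields lowers the energy by at most an error of the same size. For constant $\Gamma$, the bracket is nonnegative exactly when $\Gamma-1\ge M^{-1}\int p\,d^2x$. The static equations give $2\int p\,d^2x=GM^2(1+O(\epsilon))$. Therefore
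\begin{equation}\label{pnG}
\Gamma_c=1+\tfrac12GM+O(\epsilon^2).
\end{equation}
Unlike its spherical counterpart \cite{Ch}, the coefficient does not depend on the density profile. It comes entirely from the axial strain $y_2$, and is lost if $g_{zz}$ is held fixed.

Equation (\ref{pn}) also shows that the coefficient of $p/\rho$ in Theorem 2 is optimal. Let $\Gamma=1+kp/\rho$ with $k<1$. The bracket takes negative values if
\[
kM\int\frac{p^2}{\rho}\,d^2x<\Big(\int p\,d^2x\Big)^2 .
\]
Take the isothermal profile $\rho\propto(1+r^2/r_0^2)^{-2}$ \cite{Os}, truncated at $r=1$. At leading order $p\propto\rho-\rho(1)$, so the ratio of the left side to the right side tends to $k$ as $r_0\to0$. Choosing first $r_0$ and then $\epsilon$ small gives an unstable cylinder.

\section{Summary and Conclusion}

We have reduced the cylindrical perturbations of a charged, anisotropic, dissipative fluid in $f(R)$ gravity to the system (\ref{eom}), with the explicit energy (\ref{W}). The instability range (\ref{Gc}) is necessary and sufficient at any field strength, and (\ref{Lambda}) is the largest growth rate. Viscosity changes the rate but leaves the range unchanged, while heat conduction can only widen the range. Condition (\ref{sound}) guarantees stability however compact the cylinder is, and (\ref{newt})--(\ref{pnG}) give explicit weak field thresholds.

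The dynamical results are linear and concern perturbations of the form (\ref{metric}). Rotation, free streaming radiation and fragmentation along the axis are not included. A generic isolated $f(R)$ cylinder has $R\ne0$ outside the fluid. Theorem 1 and (\ref{newt}) cover that case, but Theorem 2 does not, and we have not obtained a pointwise test for it.

\section*{Appendix}

\noindent{\bf A. Lower bound on $\cW$ and existence of solutions.}
Let $\Pi(r,\psi)=\kappa(\rho_e+V)/F$ and $Z=X+\zeta$. In this part $\nabla$ is the gradient in $\psi$, and $\partial_r$ acts only on $Q(r)$. The terms of (\ref{W}) that do not contain $\rho,p_i,T$ or $\cC$ are $\int wI(y)\,dr$, where
\[
I(y)=|y'-\nu\psi'|^2+4\Pi Z^2+4Z\,\nabla\Pi\cdot y+\nabla^2\Pi(y,y)+2\nu(2\Pi Z+\nabla\Pi\cdot y).
\]
With $p_4=0$, define
\begin{gather*}
J=u'(\psi'/u')',\qquad J_0=u'(a'/u')',\qquad k=|\psi'|^2/u'-a',\\
N=\nabla\Pi+2\Pi\psi'/u',\qquad N_0=N\cdot\psi'-2\Pi a',\qquad \Omega=2N\cdot\chi+N_0\xi,\\
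g_0=\frac\kappa F(\rho+3p_1),\qquad g_i=-\frac\kappa F\Big[\rho+p_{i+1}+(p_1-\rho)\frac{\psi_i'-a'}{u'}\Big].
\end{gather*}
The static equations (\ref{static}) give
\[
J_i-J_0=N_i-\frac{2\Pi a'}{u'}+g_i,\qquad 2k+\frac{u''}{u'}-\frac{w'}w=\frac{2\Pi-g_0}{u'} .
\]
Differentiation then gives
\begin{align*}
N'&=\nabla^2\Pi\,\psi'+2[(\nabla\Pi\cdot\psi')\psi'+\Pi J]/u'+\partial_rN,\\
N_0'&=\nabla^2\Pi(\psi',\psi')+2k\nabla\Pi\cdot\psi'+N\cdot J+[u''N_0+2\Pi(N_0+g\cdot\psi')]/u'+\partial_rN_0 .
\end{align*}
For $\omega=0$ we have $y'-\nu\psi'=\chi'+\xi J$ and $Z=\psi'\cdot\chi/u'+k\xi$. The components of $\chi$ and of $J$ sum to zero. Expanding $I(y)$ with these relations yields
\begin{align}\nonumber
I(y)={}&I(\chi)+\frac{(w\xi\Omega)'}{w}+\xi\,g\cdot\Big[2\chi'+\xi J-\frac{2\Pi}{u'}(2\chi+\xi\psi')\Big]\\
&-\xi\Big(\frac{g_0}{u'}+\partial_r\Big)\Omega .\label{ident}
\end{align}
The total derivative integrates to zero, since $w\xi\Omega$ is continuous at $r_s$ and vanishes at both ends. Outside the fluid only $I(\chi)$ remains, so the continuation of $\xi$ is irrelevant. When $\omega\ne0$, the extra terms in $I$ are bounded multiples of $\omega$ times $\xi'$, $\xi/r$, $\chi$ or $\omega$.

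We drop the total derivative and restore the fluid terms, using (\ref{beta}) and $\kappa Ts=-F(w\omega)'/w$. The part of the integrand that is quadratic in derivatives is
\[
w|\chi'|^2+\frac{\kappa w}{F}\Big[p_1\xi'^2+\cC\Big(\xi',0,0,-\frac{F\omega'}{\kappa T}\Big)\Big],
\]
which is positive definite by (i) and (ii). The coefficient $V_{\sigma\sigma}$ occurs only in $V_{\sigma\sigma}\chi_3^2$, and it is locally bounded below. On compact sets away from $r=0$ and $r=r_s$, Cauchy's inequality therefore bounds the integrand below by a negative multiple of the integrand of $\cI$. Three regions remain.

For large $r$, (iv) gives $I(\chi)\ge|\chi'|^2-c|\chi|^2/A^2$. Here and below, $c$ denotes a positive constant.

Just inside $r_s$, the preceding argument applies if $r_T=r_s$. Otherwise $\omega=0$ there, and the coefficient of $\xi'^2$ is $\kappa w\Gamma p_1/F$. By (iii) and (\ref{ident}), the terms linear in $\xi'$ have coefficients $O(\Gamma p_1)$, and all other terms containing $\xi$ have coefficients $O(h)$. Since $\Gamma p_1=O(h)$, Cauchy's inequality again suffices.

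Near the axis, put $\mathbf v=(\xi,\omega)$. Up to bounded multiples of $Y$,
\[
e=(\xi',\xi/r,0),\qquad \nu=\xi'-\xi/r,\qquad s=-\frac{F}{\kappa T}(\omega'+\omega/r).
\]
With its coefficients evaluated on the axis, $\kappa(p_1\nu^2+\cC)/F$ is symmetric under $\mathbf v'\leftrightarrow\mathbf v/r$. It thus equals $G_0(\mathbf v')+G_0(\mathbf v/r)+2G_1(\mathbf v',\mathbf v/r)$, where $G_0$ is positive definite and $G_1$ is symmetric. We remove the last term by subtracting the derivative of $\varphi\,wG_1(\mathbf v,\mathbf v)/r$, where $\varphi$ is a cutoff equal to $1$ near the axis. This derivative integrates to zero. Every remaining term has an undifferentiated factor $Y$, and is absorbed as before.

Hence $\cW+c_0\cI$ has a nonnegative integrand for large $c_0$, and this integrand controls $|Y'|^2$ locally. The derivation of (\ref{eom}) applies directly to test fields that vanish near the axis. It extends to all admissible fields by a linear cutoff of $\mathbf v$ and a logarithmic cutoff of $\chi$.

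Let $\mathcal H$ and $\mathcal V$ be the completions of the admissible fields with respect to $\cI$ and $\cW+\cD+(c_0+1)\cI$. If a Cauchy sequence in $\mathcal V$ tends to zero in $\mathcal H$, its derivatives tend to zero locally in $L^2$. By Fatou's lemma it tends to zero in $\mathcal V$, so $\mathcal V\subset\mathcal H$. Finite energy means $(Y,\dot Y)\in\mathcal V\times\mathcal H$.

For large $\lambda$, $\cW_\lambda$ is an equivalent scalar product on $\mathcal V$, and $\cD+2\lambda\cI$ is bounded and nonnegative there. By the Lax--Milgram and Lumer--Phillips theorems, the equation for $Y_\lambda$ generates a contraction semigroup on $\mathcal V\times\mathcal H$. For data in the domain of its generator, (\ref{energy}) follows for every $\lambda\ge0$ by testing with $\dot Y_\lambda$. It extends to all data by density.

\medskip
\noindent{\bf B. Nonconstant fields in the post Newtonian regime.}
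The exterior contribution to $\cW$ is nonnegative, so we discard it. Write $y=y^0+y^1$, where $y^0=y(\frac14)$ is constant. Then $\cG$ depends only on $y^1$. Put $\|y\|^2=\kappa\int w(\rho X^2+\epsilon pj^2)\,dr$. Since $p/\rho$ and $\Gamma-1$ are $O(\epsilon)$, we have $|\cR(y,\tilde y)|\le c\|y\|\|\tilde y\|$, with $c$ independent of $\epsilon$. The next three estimates refer to $y^1$.

First, $\kappa p$ is comparable to $\epsilon^2$ on $r\le\frac14$, and on that interval $\int\zeta^2r\,dr\le\int(r\zeta')^2r\,dr$. For $r>\frac14$, the monotonicity of $p$ gives $p(r)\zeta(r)^2\le\int_{1/4}^rp\,\zeta'^2dr$. Hence $\kappa\int wp\zeta^2dr\le c\,\cG$.

Second, $\epsilon\rho\le cp$ on $r\le\frac14$, and $\epsilon\rho\le-cp'$ on $r\ge\frac14$. The identity $-\int p'r^2\zeta^2dr=2\int p(\zeta^2+r\zeta\zeta')r\,dr$ then gives $\epsilon\kappa\int w\rho\zeta^2dr\le c\,\cG$.

Third, $\chi_2=y_2-\zeta\psi_2'/u'$ vanishes at $r=\frac14$, and by (\ref{static}) it satisfies $\chi_2'=y_2'-\nu\psi_2'+O(\kappa\rho)\zeta$. The second estimate and Poincar\'e's inequality give $\int w\chi_2^2dr\le c\,\cG$.

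Since $X=O(|\chi_2|+\epsilon|\zeta|)$, these estimates imply $\|y^1\|^2\le c\epsilon\,\cG$. For small $\epsilon$ we conclude that
\[
\cW(y)\ge\cR(y^0)+(1-c\epsilon)\cG-c\|y^0\|\sqrt{\epsilon\cG}\ \ge\ \cR(y^0)-c\epsilon\|y^0\|^2 .
\]
The last term is $O\big(\epsilon^2(y_2^0)^2+\epsilon^4(\zeta^0)^2\big)$, which is the size of the error in (\ref{pn}).

\end{document}
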